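\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\E}{E}
\newtheorem{criterion}{Criterion}
\spnewtheorem*{conjecture*}{Conjecture}{\bfseries}{\itshape}

\title{A dipole criterion for synchronization\\and reset words of length $O(n^{8/3})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A dipole criterion for synchronization}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The best published upper bound on the reset threshold of a synchronizing $n$-state automaton is cubic. We give a linear-algebraic condition under which the exponent drops below~$3$. It asks for a linear combination of short words, with small coefficients, whose negative entries all lie in one column. Nothing is assumed about the stationary distribution.

As a consequence, a primitive (congruence-free) synchronizing automaton has a reset word of length at most $24n^{8/3}$ if it has a simple idempotent letter, or two letters that differ in one transition. The other letters are arbitrary. If it has a letter with a unique highest tree, such as any letter of rank $n-1$, then the bound is $O(\kappa^{1/3}n^{8/3})$, where $\kappa\le n+1$ depends only on the cycle lengths of this letter. The number $\kappa$ is bounded when there are boundedly many distinct cycle lengths, and it is $O(n^{2/3})$ for almost all letters of rank $n-1$. When all letters have rank at least $n-1$, a bound of the same form holds without primitivity.

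The reset words can be found in expected polynomial time. We do not obtain a smaller exponent for all automata, but we reduce this problem to finding one such combination in each of them.
\end{abstract}

\section{Introduction}

Let $\mathscr{A}=(Q,\Sigma,\delta)$ be a complete deterministic finite automaton with $n=|Q|$ states. For a word $w\in\Sigma^*$, we write $q.w$ and $S.w$ for the images of a state $q$ and of a set $S\subseteq Q$. The empty word is $\varepsilon$. The \emph{rank} of $w$ is $|Q.w|$, and a word of rank $1$ is a \emph{reset word}. If a reset word exists, then $\mathscr{A}$ is \emph{synchronizing}, and the least length of such a word is its \emph{reset threshold} $\rt(\mathscr{A})$.

A \emph{congruence} is an equivalence $\rho$ on $Q$ preserved by all letters. The letters act on its classes and form the \emph{quotient} $\mathscr{A}/\rho$. An automaton is \emph{primitive} (or \emph{simple}) if it has no congruences other than equality and the universal relation.

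Repeated application of a letter $a$ takes every state to a cycle of $a$. The number of applications needed is the \emph{level} of the state, and the first cycle state reached is its \emph{root}. We say that $a$ has a \emph{unique highest tree} if the largest level is positive and all states of this level have the same root. Every letter of rank $n-1$ has this property, because its states outside the cycles form a single path. A letter that moves exactly one state is a \emph{simple idempotent}.

The automaton with states $0,\ldots,n-1$, a letter $i\mapsto i+1 \bmod n$ and the simple idempotent $0\mapsto1$ has reset threshold $(n-1)^2$~\cite{Cerny}. The central question of the area is whether anything is slower.

\begin{conjecture*}[\v{C}ern\'y]
If $\mathscr{A}$ is synchronizing, then $\rt(\mathscr{A})\le(n-1)^2$.
\end{conjecture*}

The bound $(n^3-n)/6$ of Pin and Frankl~\cite{Pin,Frankl} was lowered by Szyku{\l}a~\cite{Sz18} and then by Shitov~\cite{Shitov} to about $0.1654n^3$; see the recent survey~\cite{Sz26}. Rodaro and Venturi~\cite{RV} reduce the problem to primitive automata and two related classes, and their general estimates are also cubic.

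Quadratic bounds are known for many classes. They usually come from an averaging argument with explicit weights on the states~\cite{Kari,Steinberg}. Berlinkov and Szyku{\l}a~\cite{BS} put this argument in a general form. They showed that a strongly connected automaton is synchronizing exactly when the images of a stationary distribution $\alpha$ span the whole space. They also bounded the reset threshold in terms of the number of distinct sums of entries of $\alpha$. This number can be exponential, so the bound is useful when most entries of $\alpha$ are known to coincide.

The quadratic bounds closest to our results all have such a source of uniformity. Rystsov~\cite{Rystsov} assumes that \emph{every} letter is a permutation or a simple idempotent. Zhu~\cite{Zhu24} assumes that all letters have rank at least $n-1$ and that the permutations among them generate a transitive group. The \v{C}ern\'y conjecture itself holds when some letter has only one cycle~\cite{Dubuc,Zhu26}.

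Synchronization itself follows from much weaker assumptions. A pair of states is \emph{stable} if every image of it can be mapped to one state, and stability is a congruence~\cite{CKK}. The key lemma in Trahtman's proof of the Road Coloring Theorem~\cite{Trahtman} says that, in a strongly connected automaton, a letter with a unique highest tree yields a nontrivial stable pair. If the automaton is also primitive, then it is synchronizing. Related results on primitive automata are due to Volkov~\cite{Volkov} and to Rystsov and Szyku{\l}a~\cite{RS}. These arguments work with words of minimum rank and give no bound on lengths. We know of no bound $O(n^{3-\epsilon})$ under such assumptions, even when the letter is a simple idempotent.

In this paper we make Trahtman's lemma quantitative. In Section~\ref{sec:criterion} we introduce \emph{dipoles}, which are certain linear combinations of words, and bound the reset threshold in terms of their cost. In place of the stationary distribution we use the distribution that maximizes a concave function of the weights of the kernel classes of a random word. Prepending a random block lowers this maximum whenever the weights fluctuate, in either direction. This removes the dependence on the arithmetic of $\alpha$. The idea that a non-constant weight can be increased goes back to Friedman~\cite{Friedman}, and a worst-case distribution on the states also appears in the synchronizing probability function of Jungers~\cite{Jungers}. Section~\ref{sec:algorithm} turns the proof into an algorithm.

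In Section~\ref{sec:primitive} we apply the criterion to primitive automata. We obtain the bound $24n^{8/3}$ when two short words nearly agree, and the bound $O(\kappa^{1/3}n^{8/3})$ when a letter has a unique highest tree. In particular, for almost every transformation $a$ of rank $n-1$, \emph{every} primitive synchronizing automaton having $a$ among its letters has reset threshold $O(n^{26/9})$. In Section~\ref{sec:rank} we drop primitivity for automata whose letters all have rank at least $n-1$.

These results fall short of the \v{C}ern\'y conjecture, and they do not lower the exponent for arbitrary automata. Section~\ref{sec:conclusions} states what is missing.

\section{The dipole criterion}
\label{sec:criterion}

We use row vectors indexed by $Q$. For $K\subseteq Q$, the characteristic vector of $K$ is $[K]$, and $x(K)$ is the sum of the entries of a vector $x$ over $K$. We omit braces for singletons. The matrix $[w]$ of a word $w$ is given by $[y][w]=[y.w]$ for $y\in Q$, so $[uv]=[u][v]$.

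\begin{definition}
A \emph{dipole} of $\mathscr{A}$ is a real linear combination
$$H=\sum_{z\in\Sigma^*}c_z[z],$$
together with two distinct states $p,q$, called the \emph{poles}, and a state $t$, such that:
\begin{enumerate}
\item every row of $H$ is either zero or equal to $[y]-[q]$ for some state $y$;
\item the row of $t$ is $[p]-[q]$.
\end{enumerate}
Infinitely many coefficients may be nonzero, but we require that the \emph{cost}
$$\Lambda=\Bigl(\sum_z|c_z|\Bigr)\Bigl(\sum_z|c_z|\,(|z|+n)\Bigr)$$
be finite.
\end{definition}

For instance, if $b$ is a simple idempotent that moves $p$ to $q$, then $[\varepsilon]-[b]$ is a dipole with $t=p$ and cost $4n+2$.

The point of the definition is that different rows cannot cancel. Let $K$ contain exactly one pole. If $q\notin K$, then every row of $H$ has sum $0$ or $1$ over $K$. If $q\in K$, then every row has sum $0$ or $-1$ over $K$. In both cases the sum is nonzero for the row of $t$. Hence
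\begin{equation}\label{eq:sign}
|(xH)(K)|\ge x(t)\qquad\text{for every non-negative vector }x.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\mathscr{A}$ be a strongly connected automaton with a dipole of cost $\Lambda$. Let $\rho$ be the least congruence that contains the pair of poles, let $d=n-|Q/\rho|$, and let $Z$ be a class of $\rho$ with $s$ states. Then:
\begin{enumerate}
\item for every integer $r\ge1$ there is a word $w$ with $|Z.w|\le r$ and $|w|\le 32\Lambda s^3/r^2$;
\item there is a word $w$ with $|Z.w|=1$ and $|w|\le 12\Lambda^{1/3}d^{7/3}$.
\end{enumerate}
\end{theorem}

We need two lemmas. The first one holds for any automaton and says that fluctuation of weights forces compression. For $\lambda\ge0$ put
$$\varphi(\lambda)=\int_0^\lambda\min\{\sigma,\tfrac12\}\,d\sigma .$$
This function is convex and increasing, and $\varphi(\lambda)=\lambda^2/2$ for $\lambda\le\frac12$. For a non-empty set $Z\subseteq Q$ and an integer $r\ge1$, let $\Delta(Z,r)$ be the set of non-negative vectors that vanish outside $Z$ and have sum $r/4$.

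\begin{lemma}\label{lem:potential}
Let $v$ be a random word such that always $Z.v\subseteq Z$. Suppose that for some $g>0$ the inequality
\begin{equation}\label{eq:fluctuation}
\E\varphi\bigl(|(x[v])(K)-\gamma|\bigr)\ge g
\end{equation}
holds for all $x\in\Delta(Z,r)$, all non-empty $K\subsetneq Z$, and all real $\gamma$. Let $v_1,v_2,\ldots$ be independent copies of $v$, and let $\tau$ be the least $k\ge0$ with $|Z.v_1\cdots v_k|\le r$. Then $\E\tau\le 1/(2g)$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(Z,r)$. Define
$$\psi(\lambda)=\begin{cases}\lambda-\lambda^2/2&\text{if }0\le\lambda\le1,\\ 1/2&\text{if }\lambda\ge1.\end{cases}$$
The function $\psi$ is concave and continuously differentiable, and $0\le\psi(\lambda)\le\lambda$. Its distance from the tangent at $\lambda$ is
$$\Gamma(\lambda',\lambda)=\psi(\lambda)+\psi'(\lambda)(\lambda'-\lambda)-\psi(\lambda')
=\int_\lambda^{\lambda'}\bigl(\min\{\sigma,1\}-\min\{\lambda,1\}\bigr)\,d\sigma .$$
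Thus $\Gamma\ge0$, and
\begin{equation}\label{eq:gap}
\Gamma(\lambda',\lambda)\ge\varphi(|\lambda'-\lambda|)\qquad\text{whenever }\lambda\le\tfrac12 .
\end{equation}

Let $w_k=v_1\cdots v_k$. Let $\mathcal{P}_k$ be the random partition of $Z$ in which two states share a class when $w_k$ maps them to the same state. For $x\in\Delta$ put
$$F_k(x)=\E\sum_{K\in\mathcal{P}_k}\psi(x(K))=\E\sum_{y\in Z}\psi\bigl((x[w_k])(y)\bigr).$$
There are finitely many partitions of $Z$, so $F_k$ is concave and continuously differentiable. Moreover, $0\le F_k\le r/4$. Let $\Phi_k$ be the maximum of $F_k$ on $\Delta$, attained at $x_k$.

For every $x'\in\Delta$, the derivative of $F_k$ at $x_k$ in the direction $x'-x_k$ is not positive. By the definition of $\Gamma$, it follows that
\begin{equation}\label{eq:drop}
F_k(x')\le\Phi_k-\E\sum_{K\in\mathcal{P}_k}\Gamma\bigl(x'(K),x_k(K)\bigr).
\end{equation}
Take $v$ independent of $w_k$. The word $w_{k+1}$ is distributed as $vw_k$, so $F_{k+1}(x)=\E F_k(x[v])$. Since $x_{k+1}[v]\in\Delta$, inequality~\eqref{eq:drop} gives
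\begin{equation}\label{eq:step}
\Phi_k-\Phi_{k+1}\ge\E\sum_{K\in\mathcal{P}_k}\Gamma\bigl((x_{k+1}[v])(K),x_k(K)\bigr).
\end{equation}

Fix a value of $w_k$ with $|Z.w_k|>r$. Then $\mathcal{P}_k$ has more than $r$ classes, and each is a proper subset of $Z$. The entries of $x_k$ sum to $r/4$, so fewer than $r/2$ classes have $x_k(K)>\frac12$. Hence more than $r/2$ classes have $x_k(K)\le\frac12$. For each of these, \eqref{eq:gap} and~\eqref{eq:fluctuation} with $\gamma=x_k(K)$ show that the corresponding term in~\eqref{eq:step} has expectation at least $g$ over $v$. All other terms are non-negative.

The sizes $|Z.w_k|$ do not increase with $k$, so the event $|Z.w_k|>r$ is the event $\tau>k$. Therefore
$$\Phi_k-\Phi_{k+1}\ge\frac{rg}{2}\Pr(\tau>k).$$
Summing over $k\ge0$, we obtain $\frac{rg}{2}\E\tau\le\Phi_0\le\frac r4$.
\qed
\end{proof}

The second lemma builds a suitable random word from a dipole.

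\begin{lemma}\label{lem:block}
Under the assumptions of Theorem~\ref{thm:main}, let $1\le r<s$. There are a number $N\ge2$ and a random word $v$ with $Z.v\subseteq Z$ such that $N^2\E|v|\le2\Lambda$ and \eqref{eq:fluctuation} holds with
$$g=\frac{r^2}{32N^2s^3}.$$
\end{lemma}

\begin{proof}
Let $H=\sum_zc_z[z]$ be the dipole, with states $p,q,t$. Denote by $Z_t$ and $Z_q$ the $\rho$-classes of $t$ and $q$, and note that $p\in Z_q$. The word $v$ will have three factors.

\emph{The first factor.} For each $y\in Z$ choose a word $u_y$ of length less than $n$ with $y.u_y=t$. Then $Z.u_y\subseteq Z_t$.

\emph{The second factor.} Let $I=\{z\in\Sigma^*\mid t.z\in Z_q\}$ and $H'=\sum_{z\in I}c_z[z]$. For $y\in Z_t$ we have $y.z\in Z_q$ if and only if $z\in I$. So the row of $y$ in $H'$ is the row of $y$ in $H$ with the entries outside $Z_q$ replaced by zeros. In particular, the row of $t$ in $H'$ is $[p]-[q]$. All rows of $H'$ have the same sum $\sum_{z\in I}c_z$, and so
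\begin{equation}\label{eq:zero}
\sum_{z\in I}c_z=0,\qquad N:=\sum_{z\in I}|c_z|\ge2 .
\end{equation}
If the row of some $y\in Z_t$ in $H$ had its positive entry outside $Z_q$, then the row of $y$ in $H'$ would have sum $-1$. Hence $H$ and $H'$ agree on all rows indexed by $Z_t$.

\emph{The third factor.} Let $\rho_i$ be the equivalence generated by the pairs $(p.w,q.w)$ with $|w|\le i$. It is contained in $\rho$. If $\rho_{i+1}=\rho_i$, then $\rho_i$ is a congruence and thus equals $\rho$. As $\rho_0$ has $n-1$ classes and $\rho$ has $n-d$, we get $\rho_{d-1}=\rho$. So there is a tree on the vertex set $Z$ in which every edge $e$ is $\{p.w_e,q.w_e\}$ for a word $w_e$ of length less than $n$. We have $Z_q.w_e\subseteq Z$.

Now choose, independently, a uniform state $y\in Z$, a word $z\in I$ with probability $|c_z|/N$, and a uniform edge $e$ of the tree. Put
$$v=u_y\,z\,w_e .$$
Then $Z.v\subseteq Z$, and
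$$N^2\E|v|\le N\sum_{z\in I}|c_z|\,(|z|+2n)\le2\Lambda .$$

Let $x\in\Delta(Z,r)$, let $K\subsetneq Z$ be non-empty, and let $\gamma$ be real. Some edge $e$ of the tree has exactly one end in $K$. For this edge, the preimage $K'$ of $K$ under $w_e$ contains exactly one pole. The vector $x[u_y]$ is non-negative, vanishes outside $Z_t$, and has entry at least $x(y)$ at $t$. Using~\eqref{eq:zero} and then~\eqref{eq:sign}, we find
$$\sum_{z\in I}|c_z|\,\bigl|(x[u_yzw_e])(K)-\gamma\bigr|
\ \ge\ \bigl|(x[u_y]H')(K')\bigr|
\ =\ \bigl|(x[u_y]H)(K')\bigr|\ \ge\ x(y).$$
Divide by $N$ and average over $y$. Given that the edge $e$ is chosen, the expectation of $|(x[v])(K)-\gamma|$ is at least $r/(4sN)$, a number less than $\frac12$. This edge is chosen with probability greater than $1/s$. By Jensen's inequality, the left side of~\eqref{eq:fluctuation} is at least
$$\frac1s\,\varphi\Bigl(\frac{r}{4sN}\Bigr)=\frac{r^2}{32N^2s^3}.$$
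\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
In Claim~1 we may assume that $r<s$. By Lemmas~\ref{lem:potential} and~\ref{lem:block}, $\E\tau\le16N^2s^3/r^2$. As $\tau$ is a stopping time, Wald's identity gives
$$\E|v_1\cdots v_\tau|=\E\tau\cdot\E|v|\le32\Lambda s^3/r^2 .$$
Some outcome is no longer than the expectation, and Claim~1 follows.

Claim~1 with $r=1$, applied to every class, shows that any two $\rho$-equivalent states can be mapped to one state. A shortest word doing so passes through distinct unordered pairs of distinct $\rho$-equivalent states. There are at most $d(d+1)/2\le d^2$ such pairs. So a set of at most $r$ equivalent states can be mapped to one state by a word of length at most $(r-1)d^2$.

Take $r=\lceil8(\Lambda d)^{1/3}\rceil$. Since $s\le d+1\le2d$, the class $Z$ is mapped to one state by a word of length at most
$$\frac{256\Lambda d^3}{r^2}+(r-1)d^2\le4\Lambda^{1/3}d^{7/3}+8\Lambda^{1/3}d^{7/3}.$$
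\qed
\end{proof}

In the following criterion, the automaton counts as one of its own quotients.

\begin{criterion}\label{crit}
A strongly connected automaton $\mathscr{A}$ is synchronizing if and only if each of its quotients with at least two states has a dipole. If each of them has a dipole of cost at most $\Lambda$, then
$$\rt(\mathscr{A})\le12\Lambda^{1/3}n^{7/3}.$$
\end{criterion}

\begin{proof}
If $\mathscr{A}$ is synchronizing, then so is every quotient. A quotient with two distinct states $p,q$ has reset words $u$ and $v$ that end in $p$ and $q$, respectively. Then $[u]-[v]$ is a dipole.

We prove the converse and the bound by induction on $n$, the case $n=1$ being trivial. Take a dipole of $\mathscr{A}$, and let $\rho$ and $d\ge1$ be as in Theorem~\ref{thm:main}. By induction, $\mathscr{A}/\rho$ has a reset word of length at most $12\Lambda^{1/3}(n-d)^{7/3}$. It maps $Q$ into a single class of $\rho$. Apply Claim~2 of Theorem~\ref{thm:main} to this class, and use $(n-d)^{7/3}+d^{7/3}\le n^{7/3}$.
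\qed
\end{proof}

Strong connectivity is not a real restriction, by the following standard fact.

\begin{remark}\label{rem:sink}
In a synchronizing automaton, let $S$ be the set of states reachable from every state. It is non-empty and closed under the letters, and the subautomaton on $S$ is strongly connected and synchronizing. Moving the states into $S$ one at a time, we map $Q$ into $S$ by a word of length less than $n^2$.

The equivalence whose classes are $S$ and the remaining singletons is a congruence. So a primitive synchronizing automaton is either strongly connected or has $|S|=1$, and in the latter case its reset threshold is less than $n^2$.
\end{remark}

\section{Computing the reset words}
\label{sec:algorithm}

The maximizers $x_k$ occur only in the analysis. The distribution of the block $v$ does not depend on them, so the words can simply be sampled.

We may also replace the numbers $|c_z|$ by any upper bounds $m_z\ge|c_z|$, both in the cost and in the distribution of $z$. The proof of Lemma~\ref{lem:block} is unchanged, with $N=\sum_{z\in I}m_z$. Suppose that $p,q,t$ are given and that we can draw a word $z$ with probability proportional to $m_z$ in expected polynomial time.

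\smallskip
\textbf{The Sampling Algorithm}. To map a class $Z$ to one state, proceed as follows.
\begin{enumerate}
\item Compute $\rho$, the words $u_y$, and a tree on $Z$ with its words $w_e$. Breadth-first search on states and on pairs of states suffices.
\item Put $r=\lceil8(\Lambda d)^{1/3}\rceil$. While the current image of $Z$ has more than $r$ states, apply a random block $u_yzw_e$. The word $z$ is redrawn until it belongs to $I$.
\item While the image has more than one state, apply a shortest word that merges two of its states, as in~\cite{Eppstein}.
\end{enumerate}

By~\eqref{eq:zero}, a draw of $z$ is accepted with probability at least $2/\sum_zm_z\ge2/\Lambda$. So the expected running time is polynomial in $n$, $|\Sigma|$ and $\Lambda$. By the proof of Theorem~\ref{thm:main}, the expected length of the output is at most $12\Lambda^{1/3}d^{7/3}$. By Markov's inequality, an expected two attempts give a word within twice this bound. Running the algorithm along the chain of quotients in the proof of Criterion~\ref{crit} yields a reset word.

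\section{Synchronizing primitive automata}
\label{sec:primitive}

In a primitive automaton the poles of any dipole generate the universal congruence. So one dipole is enough, whatever the other letters do.

\subsection{Two words that nearly agree}

\begin{theorem}\label{thm:two}
Let $\mathscr{A}$ be a primitive synchronizing automaton. Suppose that two words $u,v$ of length at most $n$ act differently, and that $v$ maps all states on which they disagree to one state. Then
$$\rt(\mathscr{A})\le24n^{8/3}.$$
Moreover, for each $1\le r\le n$ there is a word of rank at most $r$ and length at most $256n^4/r^2$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:sink} we may assume that $\mathscr{A}$ is strongly connected. Let $t$ be a state on which $u$ and $v$ disagree, and put $p=t.u$ and $q=t.v$. Each nonzero row of $[u]-[v]$ has the form $[y.u]-[q]$. So this is a dipole of cost at most $8n$. Apply Theorem~\ref{thm:main} with $Z=Q$.
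\qed
\end{proof}

\begin{corollary}
A primitive synchronizing automaton has reset threshold at most $24n^{8/3}$ if it has a simple idempotent letter, or two letters that differ on exactly one state.
\end{corollary}

Taking $u=\varepsilon$, we also cover every non-identity letter that sends all the states it moves to one state. Note that any linear rank is reached by a word of quadratic length: rank $\epsilon n$ takes $O(n^2/\epsilon^2)$ letters.

\subsection{A letter with a unique highest tree}

Here the dipole is a combination of powers of one letter in which the cycles cancel. Splitting the matrix of a letter into its nilpotent and periodic parts is a familiar step; see~\cite{Zhu26}. What we need in addition is control of the coefficients.

For a finite set $L$ of positive integers, define
$$\kappa(L)=\min_{L'\subseteq L}\Bigl(5^{|L'|}+\sum_{\ell\in L\setminus L'}\ell\Bigr).$$
For a letter $a$, let $\kappa(a)=\kappa(L)$, where $L$ is the set of distinct lengths of the cycles of $a$. We always have $\kappa(a)\le n+1$. If $a$ has $j$ distinct cycle lengths, then $\kappa(a)\le5^j$. If its cycles have length at most $m$, then $\kappa(a)\le m^2+1$.

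\begin{lemma}\label{lem:series}
Let $L$ be a set of positive integers with sum at most $n$. There is a power series $P(\zeta)=\sum_{i\ge0}c_i\zeta^i$, with rational coefficients and radius of convergence greater than $1$, such that:
\begin{enumerate}
\item $c_0=1$;
\item $P(\zeta)=0$ whenever $\zeta^\ell=1$ for some $\ell\in L$;
\item $\sum_{i\ge0}|c_i|\,(i+n)=O\bigl(n\sqrt{\kappa(L)}\bigr)$, with an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=n/(n+1)$, so that $\beta^{-n}<\mathrm{e}$. For $\ell\in L$ consider the rescaled Blaschke factor
$$B_\ell(\zeta)=\frac{1-\zeta^\ell}{1-\beta^\ell\zeta^\ell}
=1-(1-\beta^\ell)\sum_{m\ge1}\beta^{\ell(m-1)}\zeta^{\ell m},$$
and let $P=\prod_{\ell\in L}B_\ell$. This series converges for $|\zeta|<1/\beta$ and has the first two properties.

Let $L'$ attain the minimum in $\kappa(L)$. Put $j=|L'|$ and $D=\sum_{\ell\in L\setminus L'}\ell$. Let $P_1$ and $P_2$ be the products of the $B_\ell$ over $L'$ and over $L\setminus L'$. We estimate the two terms of
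$$P=P_1+P_1(P_2-1)$$
separately.

The absolute values of the coefficients of $B_\ell$ sum to $2$. When each is multiplied by its exponent, the sum is
$$\frac{\ell}{1-\beta^\ell}\le\frac{1}{(1-\beta)\beta^{\ell-1}}\le\mathrm{e}(n+1).$$
Hence $P_1$ contributes $O((j+1)2^jn)=O(5^{j/2}n)$ to the sum in Claim~3.

For the second term we work on the circle $|\zeta|^2=1/\beta$. There
$$|1-\beta^\ell\zeta^\ell|^2=1-2\beta^\ell\operatorname{Re}\zeta^\ell+\beta^\ell=\beta^\ell\,|1-\zeta^\ell|^2,$$
so $|B_\ell|^2=\beta^{-\ell}$. Thus $|P_2|^2=\beta^{-D}$ and $|P_1|^2\le\beta^{D-n}$ on this circle. Since $P_2$ has constant term $1$, the mean of $|P_2-1|^2$ over the circle is $\beta^{-D}-1$. Write $P_1(P_2-1)=\sum_ig_i\zeta^i$. Parseval's identity gives
$$\sum_{i\ge0}g_i^2\beta^{-i}\le\beta^{D-n}(\beta^{-D}-1)=\beta^{-n}(1-\beta^D)\le\frac{\mathrm{e}D}{n}.$$
As $\sum_{i\ge0}(i+n)^2\beta^i=O(n^3)$, the Cauchy--Schwarz inequality yields
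$$\sum_{i\ge0}|g_i|\,(i+n)=O(n\sqrt D).$$
Together the two terms contribute $O\bigl(n\sqrt{5^j+D}\bigr)$.
\qed
\end{proof}

\begin{lemma}\label{lem:tree}
Let $L$ be a set of positive integers with sum at most $n$. Suppose that an automaton with at most $n$ states has a letter $a$ with a unique highest tree, and that every cycle length of $a$ divides a member of $L$. Then the automaton has a dipole of cost $O(n\,\kappa(L))$.
\end{lemma}

\begin{proof}
Let $h\ge1$ be the largest level, and let $q$ be the cycle state that $a$ maps to the common root of the states of level $h$. With the series $P$ of Lemma~\ref{lem:series}, put
$$H=[a]^{h-1}P([a])=\sum_{i\ge0}c_i[a^{h-1+i}].$$
On the span of the cycle states, $[a]$ is a permutation matrix. It is diagonalizable over $\mathbb{C}$, and its eigenvalues are zeros of $P$. Hence $[y]P([a])=0$ for every cycle state $y$. It follows that the rows of $H$ indexed by states of level less than $h$ are zero.

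Let $y$ have level $h$, and put $y'=y.a^{h-1}$. Then $y'\ne q$ and $y'.a=q.a$, so $([y']-[q])[a]=0$. The row of $y$ is therefore
$$[y']P([a])=[q]P([a])+([y']-[q])P([a])=[y']-[q].$$
Thus $H$ is a dipole, with any state of level $h$ as $t$.

By Lemma~\ref{lem:series}, $\sum_i|c_i|=O\bigl(\sqrt{\kappa(L)}\bigr)$. Since $h\le n$, the second factor of the cost is $O\bigl(n\sqrt{\kappa(L)}\bigr)$.
\qed
\end{proof}

\begin{theorem}\label{thm:tree}
If a primitive synchronizing automaton $\mathscr{A}$ has a letter $a$ with a unique highest tree, then
$$\rt(\mathscr{A})=O\bigl(\kappa(a)^{1/3}\,n^{8/3}\bigr),$$
with an absolute constant.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:sink} we may assume that $\mathscr{A}$ is strongly connected. The distinct cycle lengths of $a$ sum to at most $n$. Apply Lemma~\ref{lem:tree}, and then Theorem~\ref{thm:main} with $Z=Q$.
\qed
\end{proof}

\begin{remark}
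The Sampling Algorithm applies to this dipole in expected polynomial time. The coefficients $c_i$ with $i\le n^2$ can be computed exactly, and for them we take $m_i=|c_i|$. Since $|P|^2\le\mathrm{e}$ on the circle $|\zeta|^2=1/\beta$, we have $c_i^2\le\mathrm{e}\beta^i$. So for $i>n^2$ we can take the geometric sequence $m_i=2\bigl(1-\frac1{2n+2}\bigr)^i$. This changes the cost by at most a constant factor.
\end{remark}

The theorem lowers the exponent for almost every letter of rank $n-1$, even when the other letters are chosen afterwards by an adversary.

\begin{corollary}\label{cor:random}
Let $a$ be chosen uniformly among the transformations of $Q$ of rank $n-1$. With probability tending to $1$ as $n\to\infty$, we have $\kappa(a)\le2n^{2/3}$. In that case every primitive synchronizing automaton that has $a$ among its letters has reset threshold $O(n^{26/9})$.
\end{corollary}

\begin{proof}
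Fix the set of cycle states and the action of $a$ outside it. Then $a$ acts on this set as a uniformly random permutation. The expected number of its cycles of length $\ell$ is at most $1/\ell$. The total length of the cycles of length at most $n^{0.6}$ therefore has expectation at most $n^{0.6}$. By Markov's inequality it is at most $n^{2/3}$ with probability tending to $1$.

Let $X$ be the number of longer cycles, so $\E X\le0.4\ln n+1$. The expected number of ordered pairs of distinct cycles of lengths $\ell$ and $\ell'$ is either $1/(\ell\ell')$ or $0$. Hence $\E X(X-1)\le(\E X)^2$, and the variance of $X$ is at most $\E X$. By Chebyshev's inequality, $X\le0.41\ln n$ with probability tending to $1$, and then $5^X\le n^{2/3}$.

Taking for $L'$ the lengths of the longer cycles, we get $\kappa(a)\le2n^{2/3}$. Now apply Theorem~\ref{thm:tree}.
\qed
\end{proof}

\section{Automata with letters of rank at least $n-1$}
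\label{sec:rank}

Primitivity is unnecessary when the required letter is present in every quotient. This happens in the class studied in~\cite{Zhu24}, now with no assumption on the permutation letters.

\begin{theorem}\label{thm:rank}
Let $\mathscr{A}$ be a synchronizing automaton in which every letter has rank at least $n-1$. If $\kappa(a)\le\kappa$ for all letters $a$ of rank $n-1$, then
$$\rt(\mathscr{A})=O\bigl(\kappa^{1/3}n^{8/3}\bigr).$$
In particular, $\rt(\mathscr{A})=O(n^{8/3})$ if these letters have boundedly many distinct cycle lengths, and $\rt(\mathscr{A})=O(n^{26/9})$ if their cycles have length at most $n^{1/3}$.
\end{theorem}

\begin{proof}
Let $S$ be as in Remark~\ref{rem:sink}, and let $\mathscr{B}$ be a quotient of the subautomaton on $S$ with at least two states. Since $\mathscr{B}$ is synchronizing, some letter $a$ does not permute its states. Then $a$ does not permute $Q$, so it has rank $n-1$ in $\mathscr{A}$.

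The letter $a$ merges only one pair of states of $\mathscr{A}$. So $S.a$ misses at most one state of $S$, and the image of $a$ in $\mathscr{B}$ misses exactly one state. Consequently $a$ has a unique highest tree in $\mathscr{B}$.

A class that lies on a cycle of $a$ in $\mathscr{B}$ contains a cycle state of $a$ in $\mathscr{A}$, and the period of the class divides the period of that state. We can therefore apply Lemma~\ref{lem:tree} to $\mathscr{B}$, with $L$ the set of cycle lengths of $a$ in $\mathscr{A}$. It gives a dipole of cost $O(\kappa n)$.

By Criterion~\ref{crit}, the set $S$ is mapped to one state by a word of length $O(\kappa^{1/3}n^{8/3})$. Mapping $Q$ into $S$ adds fewer than $n^2$ letters.
\qed
\end{proof}

\section{Conclusions and open problems}
\label{sec:conclusions}

We have shown that one suitable letter can bring the reset threshold of a primitive automaton down to $O(n^{8/3})$, regardless of the other letters. The proof requires neither a transitive group nor any knowledge of the stationary distribution.

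The general problem remains open. By Criterion~\ref{crit}, every strongly connected synchronizing automaton with at least two states has a dipole, and only the cost is in question. If for some $0<\epsilon\le1$ there is always a dipole of cost $O(n^{2-\epsilon})$, then Criterion~\ref{crit} and Remark~\ref{rem:sink} give the bound $O(n^{3-\epsilon/3})$ for all synchronizing automata. We do not know whether such dipoles always exist.

A smaller question is whether $\kappa$ can be removed from Theorems~\ref{thm:tree} and~\ref{thm:rank}. A letter with cycles of all lengths up to $\sqrt n$ has $\kappa=\varTheta(n)$, and for it our bound is only cubic.

Finally, we do not expect the exponent $8/3$ to be optimal. It arises from balancing $O(n^4/r^2)$ letters for reaching rank $r$ against $O(rn^2)$ letters for merging the remaining states. The blocks in the first phase are drawn independently, and choosing them adaptively might shorten it.

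\end{document}
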